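\documentclass[11pt, a4paper, reqno]{amsart}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{example}{Example}[section]
\newtheorem{defi}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\Zt}{\mathbb{Z}_{(2)}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\lcm}{\operatorname{lcm}}

\begin{document}
\title[Sharp Forms of McIntosh's Conjecture]
{Sharp Forms of McIntosh's Conjecture on Franel Integrals and of Two Generalizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McIntosh's conjecture, proved by Berndt, Xie and Zaharescu, uses greatest common divisors to give a multiple of the denominator of
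$$\int_0^1((a_1x))((a_2x))((a_3x))((a_4x))\,dx.$$
We determine the smallest expression of this kind. Next, for every even $n$, we find the least constant $C_n$ for which
$$C_n\,\frac{\lcm(a_1,\dots,a_n)^n}{a_1\cdots a_n}\int_0^1((a_1x))\cdots((a_nx))\,dx$$
is always an integer. Finally, for products of Bernoulli functions of arbitrary indices with even sum $R$, we find the best possible exponent of every prime $p>R$ in the denominator, and that of every other prime up to a bounded error. The answer involves irregular primes.
\end{abstract}
\keywords{Franel integrals, Bernoulli functions, irregular primes}
\subjclass{11B68, 11F20}
\maketitle

\section{Introduction}

\begin{defi}
Put $((x))=x-\lfloor x\rfloor-\frac12$ for $x\notin\Z$, and $((x))=0$ for $x\in\Z$. If $n$ is even and $\ba=(a_1,\dots,a_n)$ is a tuple of positive integers, the Franel integral of order $n$ is
$$I(\ba):=\int_0^1((a_1x))\cdots((a_nx))\,dx.$$
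\end{defi}

The name comes from Franel's evaluation \cite{franel}
\begin{equation}\label{franel}
I(a_1,a_2)=\frac{(a_1,a_2)^2}{12a_1a_2},
\end{equation}
which leads to a proof of the reciprocity law for Dedekind sums \cite[p.~25]{rg}. Integrals with more factors were studied by Greaves, Hall, Huxley and Wilson \cite{ghhw} and by McIntosh \cite{mcintosh}. No formula like \eqref{franel} is known for them, but their denominators can be described. Let $X_j$ be the product of the $\binom nj$ greatest common divisors $(a_{i_1},\dots,a_{i_j})$, and let
$$M(\ba):=\frac{X_1^{n-1}X_3^{n-3}\cdots X_{n-1}}{X_2^2X_4^4\cdots X_n^n}.$$
McIntosh \cite[p.~194]{mcintosh} conjectured that $240M(\ba)I(\ba)$ is an integer when $n=4$. Berndt, Xie and Zaharescu \cite{bxz} proved this. They also showed that, for every even $n$,
\begin{equation}\label{bxz}
\lcm\bigl(2^n\cdot3\cdot5\cdots(n+1),\,nB\bigr)\,M(\ba)I(\ba)\in\Z,
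\end{equation}
where $B$ is the denominator of the Bernoulli polynomial $B_{n+1}(x)$.

The factor $M(\ba)$ is often far too large. For instance, $I(a,\dots,a,1)=1/(2^n(n+1)a)$, whereas $M(a,\dots,a,1)=a^{2^{n-2}}$. To ask for the best theorem of this type, we make the following definition, in which $v_p$ is the $p$-adic valuation.

\begin{defi}
A positive rational-valued function $W(\ba)$ is a \textbf{multiplier} for $I$ if $W(\ba)I(\ba)$ is always an integer and if, for each prime $p$, the number $v_p(W(\ba))$ depends only on $v_p(a_1),\dots,v_p(a_n)$. The \textbf{least multiplier} $\Delta$ is the one for which $W(\ba)/\Delta(\ba)$ is an integer for every multiplier $W$ and every $\ba$.
\end{defi}

The condition on $v_p(W(\ba))$ holds for any constant times a product of powers of greatest common divisors and least common multiples. Write
$$L:=\lcm(a_1,\dots,a_n),\qquad q_i:=L/a_i,\qquad Q(\ba):=q_1\cdots q_n.$$
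Suppose that exactly $N_t$ of the $a_i$ are divisible by $p^t$. Then $v_p(X_j)=\sum_{t\ge1}\binom{N_t}{j}$, and the binomial theorem gives
\begin{equation}\label{compare}
v_p(M(\ba))=\sum_{t=1}^{v_p(L)}(n-N_t)\,2^{N_t-1},\qquad\text{while}\qquad v_p(Q(\ba))=\sum_{t=1}^{v_p(L)}(n-N_t).
\end{equation}
Thus $Q$ divides $M$. We shall see that $Q$ is the correct factor. Theorem \ref{four} gives the least multiplier in McIntosh's case $n=4$. Theorem \ref{general} gives, for every even $n$, the least constant that can stand in front of $Q$, and also the least constant that can stand in front of $M$ in \eqref{bxz}.

One may also replace $((x))$ by the Bernoulli functions $\tilde B_r(x)=B_r(x-\lfloor x\rfloor)$. For any $n$ and any tuple $\br=(r_1,\dots,r_n)$ of positive integers, put
$$I_\br(\ba):=\int_0^1\tilde B_{r_1}(a_1x)\cdots\tilde B_{r_n}(a_nx)\,dx,\qquad R:=r_1+\dots+r_n,$$
and define multipliers as before. The integral vanishes if $R$ is odd. When all the $r_i$ equal one odd number $r\geq3$, it is proved in \cite{bxz} that a constant times $M^r$ is a multiplier. Theorem \ref{higher} replaces $M^r$ by $\prod q_i^{r_i}$ and allows arbitrary indices. Theorem \ref{optimal} shows that this factor is optimal up to a constant, and it determines the least multiplier exactly at all primes $p>R$.

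Our upper bounds come from an extension of the classical proof of the von Staudt--Clausen theorem. The starting point \eqref{expand} is a centered version of an expansion used by Brown \cite{brown}, who also gives versions of \eqref{pair} and \eqref{seven}. Integration by parts, which we use in Section 4, is a standard tool for these integrals; see \cite{bxz,torres}. The lower bound at irregular primes depends on a theorem of Washington \cite{wash78}. Related results on denominators are those of Zagier \cite{zagier} and of Chae, Jun and Lee \cite{cjl} for higher dimensional Dedekind sums, and Harder's theorem on the Eisenstein class \cite{bs}.

We use the following normalization throughout. For any tuple $\bq$ of positive integers with a common multiple $N$, let
\begin{equation}\label{J}
J_\br(\bq):=\frac1N\int_0^N\prod_{i=1}^n q_i^{r_i}\tilde B_{r_i}(t/q_i)\,dt=q_1^{r_1}\cdots q_n^{r_n}\,I_\br(N/q_1,\dots,N/q_n).
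\end{equation}
This does not depend on $N$. We omit $\br$ when all $r_i=1$. The tuples $\bq=(L/a_i)$ are exactly those with greatest common divisor $1$. For nonnegative integers $e_i$, at least one of which is $0$, put
$$\mu_p(\be):=\min\{v_p(J_\br(\bq)):\ v_p(q_i)=e_i\text{ for all }i\}.$$
Since $v_p(N)$ may be any integer $\geq\max e_i$, it follows from \eqref{J} that
\begin{equation}\label{Delta}
v_p(\Delta(\ba))=r_1e_1+\dots+r_ne_n-\mu_p(\be),\qquad\text{where } e_i=v_p(L/a_i).
\end{equation}
For $n\geq3$ and even $R$, Theorems \ref{higher} and \ref{optimal} show that the right side is finite and vanishes for all but finitely many $p$, so that $\Delta$ exists. Lastly, $\Zp$ is the ring of $p$-integral rational numbers, $\lambda_p(x):=\lfloor\log_px\rfloor$, and $\langle f\rangle=\langle f(c)\rangle$ is the mean value of a periodic function of the \emph{integer} variable $c$.

\section{The Least Multiplier in McIntosh's Conjecture}

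\begin{theorem}\label{four}
Let $n=4$ and $q_i=L/a_i$. Put
$$\alpha:=\begin{cases}
4,&\text{if at most one $q_i$ is even},\\
1,&\text{if exactly two $q_i$ are even, and not both are divisible by $4$},\\
2,&\text{if exactly two $q_i$ are even, and both are divisible by $4$},\\
3,&\text{if three $q_i$ are even}.
\end{cases}$$
Put $\beta:=2$ if exactly two $q_i$ are divisible by $3$, and $\beta:=1$ otherwise. Then
$$2^\alpha\cdot3^\beta\cdot5\cdot\frac{L^4}{a_1a_2a_3a_4}\,I(a_1,a_2,a_3,a_4)$$
is an integer, and the factor in front of the integral is the least multiplier.
\end{theorem}

If $\beta=2$, then $3\mid M/Q$ by \eqref{compare}. Hence Theorem \ref{four} contains McIntosh's conjecture.

We prepare the proof for any even number $n$ of factors. For $c\in\Z$, let $\rho_q(c)$ be the least nonnegative residue of $c$ modulo $q$. For $S\subset\{1,\dots,n\}$, put
$$\tau_q(c):=\rho_q(c)-\frac{q-1}2,\qquad K(S):=\Bigl\langle\prod_{i\in S}\tau_{q_i}\Bigr\rangle.$$
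Since $\tau_q(-1-c)=-\tau_q(c)$, we have $K(S)=0$ when $|S|$ is odd. If $t=c+\frac12+z$ with $|z|<\frac12$, then $q((t/q))=z+\tau_q(c)$. Integrating with respect to $z$, we obtain
\begin{equation}\label{expand}
J(\bq)=\sum_{|S|\text{ even}}\frac{2^{|S|-n}}{n+1-|S|}\,K(S).
\end{equation}

\begin{lemma}\label{staudt}
Let $p$ be a prime, and let $f:\Z\to\Zp$ have a period prime to $p$. For $1\le i\le k$, let $\psi_i:\Z\to\Zp$ have a period $m_i$ divisible by $p$, and suppose that $\psi_i(c)\equiv c+\gamma_i\pmod{m_i\Zp}$ for a constant $\gamma_i\in\Zp$. Put $K=\langle f\psi_1\cdots\psi_k\rangle$. Then $pK\in\Zp$, and $K\in\Zp$ if $k<p-1$. If $p$ is odd, then
\begin{equation}\label{vsc}
pK\equiv\langle f\rangle\sum_{d=0}^{p-1}(d+\gamma_1)\cdots(d+\gamma_k)\pmod{p\Zp}.
\end{equation}
\end{lemma}

\begin{proof}
The case $k=0$ is clear. Choose a period $N$ of $f$ that is prime to $p$ and divisible by the prime-to-$p$ part of each $m_i$. Put $\Pi=f\psi_1\cdots\psi_k$ and $\Sigma_E=\sum_{0\le c<Np^E}\Pi(c)$, so that $K=\Sigma_E/(Np^E)$ for large $E$.

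Let $E\geq1$. If $v_p(m_i)\le E$, then $\psi_i(c+dNp^E)=\psi_i(c)$. Otherwise, $\psi_i(c+dNp^E)\equiv\psi_i(c)+dNp^E\pmod{p^{E+1}}$. As $2E\geq E+1$, it follows that
$$\Pi(c+dNp^E)\equiv\Pi(c)+dp^E\,\Pi_E(c)\pmod{p^{E+1}},$$
where $\Pi_E(c)\in\Zp$ does not depend on $d$. Sum over $0\le d<p$ and $0\le c<Np^E$. We find that $\Sigma_{E+1}\equiv p\Sigma_E$ modulo $p^E$, and even modulo $p^{E+1}$ when $p$ is odd, because then $p\mid\binom p2$. Therefore $pK-\Sigma_1/N$ lies in $\Zp$, and it lies in $p\Zp$ when $p$ is odd. By the Chinese remainder theorem, $\Sigma_1/N$ is congruent modulo $p$ to the right side of \eqref{vsc}. Finally, $\sum_{d=0}^{p-1}d^j$ is congruent modulo $p$ to $-1$ if $j$ is a positive multiple of $p-1$, and to $0$ otherwise. So the sum in \eqref{vsc} is divisible by $p$ when $k<p-1$.
\end{proof}

\begin{lemma}\label{KS}
Let $S_0=\{i\in S:p\nmid q_i\}$ and $k=|S|-|S_0|$.

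\textup{(i)} Let $p$ be odd. If $k$ is a positive multiple of $p-1$, then $K(S)+K(S_0)/p\in\Zp$. Otherwise $K(S)\in\Zp$. In particular, $K(S_0)\in\Zp$ and $pK(S)\in\Zp$.

\textup{(ii)} If $p=2$, then $2^kK(S)\in\Zt$.
\end{lemma}

\begin{proof}
Let $f=\prod_{i\in S_0}\tau_{q_i}$. For odd $p$ we have $\tau_q(c)\equiv c+\frac12\pmod{q\Zp}$, and so (i) follows from \eqref{vsc}. For $p=2$, the function $f$ is integer-valued. Write $2\tau_q=2\rho_q+1-q$ for each even $q$, and expand. Then $2^kK(S)$ is an integral linear combination of terms $2^j\langle f\rho_{q_{i_1}}\cdots\rho_{q_{i_j}}\rangle$, each of which lies in $\Zt$ by Lemma \ref{staudt}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{four}]
By \eqref{Delta}, we must show that for each prime $p$ and each $\be$, the minimum of $v_p(720J(\bq))$ equals $v_p(2^{4-\alpha}3^{2-\beta})$. We may assume that $0=e_1\le e_2\le e_3\le e_4$. Let $k\le3$ be the number of positive $e_i$, and write $g_{ij}=(q_i,q_j)$ and $K=K(\{1,2,3,4\})$. Comparing \eqref{expand} for $n=2$ with \eqref{franel}, we see that
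\begin{equation}\label{pair}
K(\{i,j\})=\frac{g_{ij}^2-1}{12}.
\end{equation}
Hence \eqref{expand} for $n=4$ reads
\begin{equation}\label{seven}
720J(\bq)=9+5\sum_{i<j}(g_{ij}^2-1)+720K.
\end{equation}
By Lemma \ref{KS}, the right side is $p$-integral. This is all the divisibility that is needed when $p\geq5$.

Let $p=3$. Then $720K\in3\Z_{(3)}$, and so $720J\equiv-5\binom k2\pmod3$. Thus $3$ divides $720J$ unless $k=2$.

Let $p=2$. Nothing more is needed if $k\le1$. If $k=3$, then $720K\in2\Zt$, and exactly three of the numbers $g_{ij}^2-1$ are odd. So $2$ divides $720J$. If $k=2$, we expand $\rho_{q_3}\rho_{q_4}$ in terms of $\tau_{q_3}$ and $\tau_{q_4}$. Since $K(S)=0$ for $|S|=3$, this gives
$$K=\langle\tau_{q_1}\tau_{q_2}\rho_{q_3}\rho_{q_4}\rangle-\frac{(q_3-1)(q_4-1)}4\cdot\frac{g_{12}^2-1}{12}.$$
Both terms lie in $\frac12\Zt$, the first by Lemma \ref{staudt} and the second because $g_{12}$ is odd. Therefore $720J\equiv4+5g_{34}^2\pmod8$. This is divisible by $8$ if $e_3=1$, and by $4$ if $e_3\geq2$.

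It remains to show that these bounds are attained. If $q_1=1$, then $\tau_{q_1}=0$ and $K=0$, so that
\begin{equation}\label{one}
720J(1,q_2,q_3,q_4)=5(g_{23}^2+g_{24}^2+g_{34}^2)-6.
\end{equation}
For $q_i=p^{e_i}$ this equals $10p^{2e_2}+5p^{2e_3}-6$. It is $9$ if $k\le1$, it is $4+5p^{2e_3}$ if $k=2$, and it is $\equiv-6\pmod{p^2}$ if $k=3$. In each case it has the required valuation, except when $p=3$ and $k\le1$. In that case we use $720J(1,1,2,2\cdot3^{e_4})=24$.
\end{proof}

\begin{example}
By \eqref{one},
$$I(a,a,1,1)=\frac{5a^2+4}{720a^2},\qquad I(a,a,a,1)=\frac1{80a}.$$
McIntosh's multiplier is $240a^4$ in both cases. The least multipliers divide $720a^2$ and $240a$, respectively.
\end{example}

\section{The Least Constants for Integrals of Any Even Order}

\begin{theorem}\label{general}
Let $n$ be even, and let $C$ be a positive integer.

\textup{(i)} The number $C\,Q(\ba)I(\ba)$ is an integer for all $\ba$ if and only if $C$ is divisible by
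$$C_n:=2^n\prod_{\substack{3\le p\le n+1\\ p\text{ prime}}}p^{\,1+\lfloor\log_p(n+2-p)\rfloor}.$$

\textup{(ii)} The number $C\,M(\ba)I(\ba)$ is an integer for all $\ba$ if and only if $C$ is divisible by
$$C_n^*:=2^n\,\eta_n\,\lcm(3,5,\dots,n+1),$$
where $\eta_n=p$ if $n=(p-1)p^s$ with $p$ an odd prime and $s\geq1$, and $\eta_n=1$ otherwise.
\end{theorem}

\begin{example}
The first values are as follows.
$$\begin{array}{c|ccccc}
n&2&4&6&8&10\\\hline
C_n/2^n&3&45&315&1575&51975\\
C_n^*/2^n&3&15&315&315&3465
\end{array}$$
By the prime number theorem, $\log C_n\sim(\frac32+\log2)n$ and $\log C_n^*\sim(1+\log2)n$. The logarithm of the constant in \eqref{bxz} is at least $(\frac12+o(1))\,n\log n$.
\end{example}

\begin{proof}[Proof of Theorem \ref{general}]
We treat one prime at a time. By \eqref{expand} and Lemma \ref{KS}(ii), $2^nJ(\bq)\in\Zt$. Moreover, $J(1,\dots,1)=1/(2^n(n+1))$. Since $Q\mid M$, this settles both parts at $p=2$. If $p>n+1$, every term of \eqref{expand} is $p$-integral, which settles both parts at $p$.

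From now on, let $3\le p\le n+1$ and $s=\lambda_p(n+1)\geq1$. Since $n+1\le p(n+2-p)$, the number $v_p(C_n)=1+\lambda_p(n+2-p)$ is either $s$ or $s+1$. In \eqref{expand}, a term with $|S|<p-1$ has valuation at least $-s$, by Lemma \ref{KS}. A term with $|S|\geq p-1$ has valuation at least $-1-\lambda_p(n+2-p)$. Hence $C_nJ(\bq)\in\Zp$. The rest of the proof uses two lemmas.

\begin{lemma}\label{twos}
If $\nu$ is even and $\lambda_p(\nu+1)=s$, there is a tuple $\bq'\in\{1,2\}^\nu$, containing a $1$, for which $v_p(J(\bq'))=-s$.
\end{lemma}

\begin{proof}
Let $U$ be the largest odd multiple of $p^s$ not exceeding $\nu+1$. Let $\bq'$ have exactly $j=\nu+1-U$ entries equal to $2$. Since $\tau_1=0$ and $\tau_2=\pm\frac12$, \eqref{expand} gives
$$J(\bq')=2^{-\nu}\sum_{\substack{0\le i\le j\\ i\text{ even}}}\binom ji\frac1{\nu+1-i}.$$
The term $i=j$ has valuation $-s$, and no other denominator is divisible by $p^s$.
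\end{proof}

If $v_p(C_n)=s$, then Lemma \ref{twos} with $\nu=n$ shows that this exponent is needed. If $v_p(C_n)=s+1$, we may apply the lemma with $\nu=n+1-p$. Form $\bq$ by appending $p-1$ entries equal to $p$ to $\bq'$. By Lemma \ref{KS}(i), $K(S)$ is $p$-integral unless $S$ contains all the new indices. In that case $K(S)\equiv-K(S_0)/p\pmod{\Zp}$, and $n-|S|=\nu-|S_0|$. Therefore
$$J(\bq)\equiv-\frac1pJ(\bq')\pmod{p^{-s}\Zp},$$
and $v_p(J(\bq))=-s-1$. This proves (i).

\begin{lemma}\label{single}
Suppose that $p\nmid q_1$ and that $p$ divides $q_2,\dots,q_n$. If $n=(p-1)p^s$, then $v_p(J(\bq))=-s-1$. Otherwise $v_p(J(\bq))\geq-s$.
\end{lemma}

\begin{proof}
Since $K(\{1\})=0$, \eqref{expand} and Lemma \ref{KS}(i) give
$$J(\bq)\equiv-\frac1p\sum_{\substack{0<j<n\\ (p-1)\mid j}}\binom{n-1}j\frac{2^{j-n}}{n+1-j}\pmod{p^{-s}\Zp}.$$
The contribution of $j$ has valuation $-s-1$ exactly when $n+1-j=bp^s$ with $1\le b\le p-1$ and $p\nmid\binom{n-1}j$. Otherwise it lies in $p^{-s}\Zp$. By Kummer's theorem on binomial coefficients, the last condition says that no carry occurs when $j$ is added to $bp^s-2$ in base $p$. The digits of $bp^s-2$ are $b-1,p-1,\dots,p-1,p-2$. Hence $j=dp^s+\delta$ with $\delta\in\{0,1\}$, and $b+d\le p-1$ because $n+1<p^{s+1}$. As $j$ is a positive multiple of $p-1$, we must have $d+\delta=p-1$. Thus $b=\delta=1$, $d=p-2$ and $n=(p-1)p^s$. Conversely, for this $n$, the value $j=(p-2)p^s+1$ satisfies all the conditions, and it is the only one that does.
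\end{proof}

We now prove (ii) at $p$. If $p\mid M/Q$, then $v_p(MI)\geq-s$ by (i). If $p\nmid M/Q$, then \eqref{compare} shows that the number of $q_i$ prime to $p$ is $n$ or $1$. In the first case, $v_p(J)\geq-s$ by \eqref{expand}. In the second case, Lemma \ref{single} applies. So $C_n^*MI\in\Zp$. Finally, $p\nmid M/Q$ for the tuple of Lemma \ref{twos} with $\nu=n$, and also for $\bq=(1,p,\dots,p)$. These two tuples show that the exponent $v_p(C_n^*)$ is needed.
\end{proof}

\section{Bernoulli Functions of Arbitrary Index}

Let $d_r$ be the least common denominator of the coefficients of $B_r(x)$; see \cite{ks} for a formula. By the von Staudt--Clausen theorem, $p\nmid d_r$ if $r<p-1$. Write
$$\beta_{r,q}(t):=q^r\tilde B_r(t/q),\qquad\sigma_q(t):=q((t/q)).$$

\begin{theorem}\label{higher}
For all tuples $\br$ and $\ba$ of positive integers,
$$d_{r_1}\cdots d_{r_n}\prod_{p\le R+1}p^{\,1+\lfloor\log_p(R+2-p)\rfloor}\cdot\prod_{i=1}^n\Bigl(\frac L{a_i}\Bigr)^{r_i}\cdot I_\br(\ba)$$
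is an integer.
\end{theorem}

\begin{proof}
For $c\in\Z$ and $0\le y<1$,
\begin{equation}\label{local}
\beta_{r,q}(c+y)=q^rB_r\Bigl(\frac{\rho_q(c)+y}q\Bigr).
\end{equation}
After multiplication by $d_r$, this is a polynomial of total degree $r$ in $\rho_q(c)$ and $y$, with integer coefficients. Hence $d_{r_1}\cdots d_{r_n}J_\br(\bq)$ is an integral linear combination of terms
\begin{equation}\label{terms}
\frac1{j+1}\bigl\langle\rho_{q_1}^{w_1}\cdots\rho_{q_n}^{w_n}\bigr\rangle,\qquad 0\le w_i\le r_i,\quad j+w_1+\dots+w_n\le R.
\end{equation}
By Lemma \ref{staudt}, such a term has valuation at least $-\lambda_p(R+1)$ if $\sum w_i<p-1$, and at least $-1-\lambda_p(R+2-p)$ otherwise. The second case does not occur if $p>R+1$. If $p\le R+1$, then $\lambda_p(R+1)\le1+\lambda_p(R+2-p)$, as before.
\end{proof}

We do not claim that the constant in Theorem \ref{higher} is the least one. The next theorem describes how far the remaining factor can be reduced. As usual, $B_R=B_R(0)$.

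\begin{theorem}\label{optimal}
Let $n\geq3$, let $R$ be even, and order the pairs $(r_i,e_i)$ so that $0=e_1\le e_2\le\dots\le e_n$.

\textup{(i)} If $p>R$, then $\mu_p(\be)=\min\{e_2,\,v_p(B_R)\}$. Equivalently,
$$v_p(\Delta(\ba))=r_1e_1+\dots+r_ne_n-\min\{e_2,\,v_p(B_R)\},\qquad e_i=v_p(L/a_i).$$

\textup{(ii)} If $p\le R$, then $\mu_p(\be)\le2R+v_p(B_R)$.

\noindent Consequently, for fixed $\br$, the quotient $\Delta(\ba)/\prod_i(L/a_i)^{r_i}$ takes only finitely many values.
\end{theorem}

Here $e_2$ is the difference between the two largest of the numbers $v_p(a_i)$. Thus, at a prime $p>R+1$, the factor $\prod q_i^{r_i}$ can be reduced exactly when $p$ divides the numerator of $B_R$ and one of the $a_i$ is divisible by a higher power of $p$ than all the others.

The proof needs an expansion and a nonvanishing result. Put $m=R-r_1\geq2$ and $F=\prod_{i\geq2}\beta_{r_i,q_i}$. For a piecewise polynomial $G$, let $[G](c)=G(c+)-G(c-)$ be its jump at $c$.

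\begin{proposition}\label{parts}
Let $n\geq3$. For every positive integer $h$,
\begin{equation}\label{quasi}
J_\br(q_1,hq_2,\dots,hq_n)=\sum_{u=1}^mh^{m-u}\,T_u(h),
\end{equation}
where
$$T_u(h):=(-1)^u\frac{r_1!}{(r_1+u)!}\bigl\langle\beta_{r_1+u,q_1}(hc)\,[F^{(u-1)}](c)\bigr\rangle$$
depends only on $h$ modulo $q_1$. Moreover,
\begin{align}
T_m(h)&=(-1)^{m+1}\frac{r_1!\,(m-1)!}{R!}\,B_R\sum_{i\geq2}r_i\,(q_1,hq_i)^R,\label{top}\\
T_{m-1}(h)&=(-1)^m\frac{r_1!\,(m-2)!}{(R-1)!}\sum_{\substack{i,l\geq2\\ i\ne l}}r_ir_l\,\bigl\langle\beta_{R-1,q_1}(hq_ic)\,\sigma_{q_l}(q_ic)\bigr\rangle.\label{next}
\end{align}
\end{proposition}

\begin{proof}
Put $f_u=\frac{r_1!}{(r_1+u)!}\beta_{r_1+u,q_1}$. For $u\geq1$, the function $f_u$ is continuous, and $f_u'=f_{u-1}$ off the integers. The function $G(t)=h^mF(t/h)=\prod_{i\geq2}\beta_{r_i,hq_i}(t)$ is a monic polynomial of degree $m$ between consecutive multiples of $h$. If $N$ is a common multiple of the $q_i$, then integration by parts gives
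$$\int_0^{hN}f_{u-1}G^{(u-1)}\,dt=-\int_0^{hN}f_uG^{(u)}\,dt-h^{m-u+1}\sum_{c\bmod N}f_u(hc)\,[F^{(u-1)}](c).$$
Apply this for $u=1,\dots,m$ and divide by $hN$. The last integral is $m!\int_0^{hN}f_m\,dt=0$, and \eqref{quasi} follows.

Let $\epsilon_i(c)$ be $1$ if $q_i\mid c$, and $0$ otherwise. By \eqref{local} and the identity $B_r(x+1)-B_r(x)=rx^{r-1}$, for small $y\ne0$ we have
$$\beta_{r_i,q_i}(c+y)=P_i(y)-\tfrac12\operatorname{sgn}(y)\,\epsilon_i(c)\,r_iq_i\,y^{r_i-1},$$
where $P_i(y)=y^{r_i}+r_i\sigma_{q_i}(c)y^{r_i-1}+\cdots$ is a polynomial. So the polynomials that represent $F(c+y)$ for $y>0$ and for $y<0$ differ by
$$-\sum_{i\geq2}\epsilon_i(c)\,r_iq_i\Bigl(y^{m-1}+\sum_{l\geq2,\ l\ne i}r_l\sigma_{q_l}(c)\,y^{m-2}\Bigr)+(\text{terms of degree}\le m-3).$$
The coefficient of $y^{u-1}$ here is $[F^{(u-1)}](c)/(u-1)!$. Also, $q_i\langle\epsilon_i(c)\phi(c)\rangle=\langle\phi(q_ic)\rangle$ for every periodic $\phi$. This proves \eqref{next}. It also proves \eqref{top}, because the multiplication formula for Bernoulli polynomials gives $\langle\beta_{R,q}(bc)\rangle=(q,b)^RB_R$.
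\end{proof}

We next consider a generalized Dedekind sum of Apostol's type \cite{apostol},
$$A_N(h):=\langle\beta_{R-1,N}(hc)\,\sigma_N(c)\rangle=N^{R-1}\sum_{c\bmod N}\tilde B_{R-1}(hc/N)\,((c/N)).$$

\begin{lemma}\label{unit}
Let $R\geq4$ be even and let $p>R+1$. There exist a power $N$ of $3$ and an integer $h$ such that $v_p(A_N(h))=0$.
\end{lemma}

\begin{proof}
Fix an embedding of $\overline{\mathbb Q}$ in $\overline{\mathbb Q}_p$. For a primitive character $\chi$ of conductor $N>1$, let $B_{j,\chi}=N^{j-1}\sum_{h\bmod N}\chi(h)\tilde B_j(h/N)$. Products of characters are always taken to be primitive. We use two known results.

The first is Washington's theorem \cite{wash78}; see also \cite[Section 16.3]{washbook}. \emph{If $\ell\ne p$ is a prime and $\theta$ is an odd Dirichlet character, then $\frac12B_{1,\theta\psi}$ is a $p$-adic unit for all but finitely many even characters $\psi$ of $\ell$-power order and $\ell$-power conductor.}

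The second is Kummer's congruence. \emph{If $\chi$ is odd with conductor prime to $p$, if $\omega$ is the Teichm\"uller character modulo $p$, and if $j$ is odd with $1<j<p-1$, then}
$$B_{j,\chi}/j\equiv B_{1,\chi\omega^{j-1}}\pmod p.$$
This is the congruence $L_p(1-j,\chi\omega^j)\equiv L_p(0,\chi\omega^j)\pmod p$ between values of the $p$-adic $L$-function \cite[Theorem 5.11 and Corollary 5.13]{washbook}.

Let $\theta$ be the odd character modulo $3$. Apply Washington's theorem with $\ell=3$ to $\theta$ and to $\theta\omega^{R-2}$. We obtain an odd primitive character $\chi=\theta\psi$, whose conductor $N$ is a power of $3$, such that $B_{1,\bar\chi}$ and $B_{1,\chi\omega^{R-2}}$ are both units. By Kummer's congruence, $B_{R-1,\chi}$ is a unit. Since $\chi$ is primitive, $\sum_h\chi(h)\phi(hc)=\bar\chi(c)\sum_h\chi(h)\phi(h)$ for every $c$ and every $\phi$ of period $N$. Consequently,
$$\sum_{h\bmod N}\chi(h)A_N(h)=N\,B_{R-1,\chi}\,B_{1,\bar\chi}$$
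is a unit. All the numbers $A_N(h)$ lie in $\Zp$, and so one of them is a unit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{optimal}]
First let $p=R+1$, so that $v_p(B_R)=-1$. As $n\geq3$, each $d_{r_i}$ is prime to $p$. In \eqref{terms}, the number of factors $\rho_{q_i}$ with $p\mid q_i$ is at most $R-r_1<p-1$. By Lemma \ref{staudt}, all the mean values are therefore $p$-integral. Only the term $j=R$, which comes from the leading monomial $y^R$, has a denominator divisible by $p$. Thus
\begin{equation}\label{prime}
J_\br(\bq)\equiv1/p\pmod{\Zp},
\end{equation}
and (i) holds for this prime.

Now let $p>R+1$. For any $\bq$ with $p\nmid q_1$ and any $h$, we claim that $T_u(h)\in\Zp$. Indeed, $\beta_{r_1+u,q_1}(hc)$ takes values in $\Zp$ and has period $q_1$. By \eqref{local}, $[F^{(u-1)}](c)$ is a polynomial over $\Zp$, of degree at most $m<p-1$, in the functions $\rho_{q_i}(c)$ and $\rho_{q_i}(c-1)$. So the claim follows from Lemma \ref{staudt}. Given $\bq$ with valuations $\be$, apply \eqref{quasi} to the tuple $(q_1,q_2/p^{e_2},\dots,q_n/p^{e_2})$ with $h=p^{e_2}$. The terms with $u<m$ are divisible by $p^{e_2}$, and the term with $u=m$ lies in $B_R\Zp$ by \eqref{top}. Hence
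$$\mu_p(\be)\geq\min\{e_2,v_p(B_R)\}.$$

For the opposite inequality, fix $\bq$ with valuations $\be$ and an integer $h_0$. Since $p\nmid q_1$ and $m<p-1$, we can choose $m$ positive integers $h\equiv h_0\pmod{q_1}$ that are distinct and nonzero modulo $p$. The tuples $(q_1,hq_2,\dots,hq_n)$ all have valuations $\be$. The Vandermonde matrix of the resulting equations \eqref{quasi} is invertible over $\Zp$. Therefore
\begin{equation}\label{extract}
\mu_p(\be)\le v_p(T_u(h_0)),\qquad1\le u\le m.
\end{equation}
For $\bq=(1,p^{e_2},\dots,p^{e_n})$, \eqref{top} becomes
\begin{equation}\label{topone}
T_m=\pm B_R\Big/\binom R{r_1},
\end{equation}
and so $\mu_p(\be)\le v_p(B_R)$.

To prove that $\mu_p(\be)\le e_2$, take $N$ from Lemma \ref{unit}, and choose $h_0$ so that $A_N(h_0p^{e_2})$ is a unit. Put
$$q_1=N,\qquad q_3=Np^{e_3},\qquad q_i=p^{e_i}\quad(i\ne1,3).$$
We evaluate the mean values in \eqref{next} at $h=h_0$. Those with $i=3$ vanish, since $B_{R-1}=0$. Those with $i\ne3$ and $l\ne3$ also vanish, since the two factors have coprime periods and the first is an odd function of $c$. There remain the terms with $l=3$.

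For $i=2$, we have $\sigma_{q_3}(q_2c)=p^{e_2}\sigma_{Nd}(c)$ with $d=p^{e_3-e_2}$. The multiplication formula gives $\frac1d\sum_{j\bmod d}\sigma_{Nd}(c+jN)=\sigma_N(c)$, so the mean value is $p^{e_2}A_N(h_0p^{e_2})$. For $i\geq4$, we have $\sigma_{q_3}(q_ic)=p^{e_3}\sigma_N(p^{e_i-e_3}c)$. Changing the variable modulo $N$, we see that the mean value is $p^{e_3}A_N(h_0p^{e_3})$. Thus $T_{m-1}(h_0)$ is a unit multiple of
$$r_2\,p^{e_2}A_N(h_0p^{e_2})+(r_4+\dots+r_n)\,p^{e_3}A_N(h_0p^{e_3}).$$
If $e_3>e_2$, this has valuation $e_2$. If $e_3=e_2$, it equals $(m-r_3)p^{e_2}A_N(h_0p^{e_2})$, which again has valuation $e_2$ because $0<m-r_3<p$. In view of \eqref{extract}, this proves (i).

For (ii), take $\bq=(1,p^{e_2},\dots,p^{e_n})$. Then \eqref{quasi} is a polynomial in $h$ of degree less than $m$, with constant term \eqref{topone}. Lagrange interpolation at $h=1+jp$, $0\le j<m$, shows that $p^{m-1}(m-1)!\,T_m$ is an integral linear combination of values $J_\br$ at tuples with valuations $\be$. Hence
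$$\mu_p(\be)\le m-1+v_p((m-1)!)+v_p(B_R)\le2R+v_p(B_R).$$
The last assertion follows from (i), (ii), \eqref{Delta} and the lower bound for $\mu_p(\be)$ given by Theorem \ref{higher}.
\end{proof}

\begin{example}
\textup{(a)} Let $n\geq3$, and suppose that $p=R+1$ is prime. By \eqref{prime}, the exact power of $p$ in the denominator of $I_\br(\ba)$ is $p^{1+r_1e_1+\dots+r_ne_n}$ for every $\ba$. In particular, the integral never vanishes.

\textup{(b)} Let $n=12$ and all $r_i=1$, so that $B_R=-691/2730$. If $691$ divides $a_1$ exactly once and divides no other $a_i$, then both $M$ and $Q$ contain $691^{11}$. The least multiplier contains only $691^{10}$. On the other hand, if $691$ divides each of $a_1,a_2$ exactly once and divides no other $a_i$, then $M$ contains $691^{20}$, while both $Q$ and the least multiplier contain exactly $691^{10}$.
\end{example}

For primes $p\le R$, we have found every $\mu_p(\be)$ only in McIntosh's case, Theorem \ref{four}. For sawtooth integrals of higher order, Theorem \ref{general} gives the minimum of $\mu_p(\be)$ over all $\be$. Lemma \ref{single} indicates that the individual values depend on the digits of $n$ in base $p$, and we have not determined them in general.

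\end{document}
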